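\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cS}{\mathcal S}

\title{A short proof of anchored isoperimetry in percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven recently proved that infinite supercritical clusters in a transitive graph obey an anchored form of the isoperimetric inequality of that graph, with a failure probability exponentially small in the isoperimetric profile. We give a short derivation of their theorem from supercritical sharpness. It consists of an average over an independent percolation and one deletion--contraction induction, and it yields an inequality valid on every locally finite graph.
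\end{abstract}

\maketitle

\section{Introduction}

An infinite cluster of supercritical percolation is expected to resemble, at large scales, the graph in which it lives. One test of this principle is whether a large piece of the cluster can be cut off much more cheaply than any equally large piece of the graph.

To set this up, let $G=(V,E)$ be an infinite, connected, locally finite graph with a root $o$. We write $G_p$ for the random subgraph formed by the \emph{open} edges when each edge is open independently with probability $p$, and $\PP_p,\EE_p$ for the associated probability and expectation. The components of $G_p$ are its \emph{clusters}, $C_o$ is the cluster of $o$, and $p_c(G)\coloneqq\inf\{p\colon \PP_p(|C_o|=\infty)>0\}$. The event that a set $S\subseteq V$ meets no infinite cluster is denoted by $S\nleftrightarrow\infty$. For a graph $H$ and $S\subseteq V(H)$, the boundary $\partial_HS$ consists of the edges of $H$ joining $S$ to its complement, and we shorten $\partial_{G_p}$ to $\partial_p$. The \emph{isoperimetric profile} of $G$ is the nondecreasing function
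\[
\Phi_G(n)\coloneqq\min\{|\partial_GS|\colon S\subseteq V,\ n\le|S|<\infty\}.
\]
On a transitive graph with $p<1$, infinite clusters have long paths of degree-two vertices somewhere, so a comparison with $\Phi_G$ is only meaningful for sets attached to the root. Let $\cS=\cS(G_p)$ be the family of finite sets $S\ni o$ for which $G_p[S]$ is connected. When $C_o$ is infinite, its \emph{anchored isoperimetric profile} is
\[
\Phi_{C_o,o}(n)\coloneqq\min\{|\partial_pS|\colon S\in\cS,\ |S|\ge n\}.
\]

The study of anchored inequalities for percolation began with Benjamini, Lyons and Schramm~\cite{BLS99}. For nonamenable graphs, a linear lower bound on $\Phi_{C_o,o}$ was obtained for $p$ near $1$ by Chen and Peres~\cite{CP04}, with an appendix by Pete, and for all $p>p_c$ in the transitive case by Hermon and Hutchcroft~\cite{HH21}. The latter authors conjectured that $\Phi_{C_o,o}$ is at least of order $\Phi_G$ on every transitive graph. Pete~\cite{Pete08} had shown this for $\mathbb Z^d$, and Martineau and Panagiotis~\cite{MP} extended it to polynomial growth. Diskin, Lichev, Radhakrishnan, Sudakov and Verhoeven then proved the conjecture in the following quantitative form. The purpose of this note is to give a simpler proof of their result.

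\begin{theorem}[{\cite[Theorem~1]{DLRSV26}}]\label{thm:main}
Let $G$ be an infinite, connected, locally finite, transitive graph, let $o\in V$ and let $p>p_c(G)$. Then some $c=c(G,p)>0$ satisfies
\[
\PP_p\bigl(|C_o|=\infty,\ \Phi_{C_o,o}(n)<c\,\Phi_G(n)\bigr)\le\exp\bigl(-c\,\Phi_G(n)\bigr)\qquad\text{for all }n\ge1.
\]
\end{theorem}

Both the original proof and ours build on the work of Diskin, Easo, Radhakrishnan, Sudakov and Tassion~\cite{DERST26} on supercritical sharpness. That work controls sets with no open boundary edge. Allowing a few open boundary edges by a union bound over their positions loses a logarithmic factor~\cite[Proposition~3.1]{H23}, and the problem is to remove it. In~\cite{DLRSV26} this is done in two stages, using a coupling $G_q\subseteq G_p$. A thinning stage applies a conditional FKG inequality to a family of extremal sets, whose number is bounded using the important separators of Marx~\cite{M06}. A sprinkling stage then takes a union bound over the ways in which a set can touch the infinite clusters of $G_q$, and these are counted by an encoding algorithm.

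We take $G_q$ \emph{independent} of $G_p$, which makes the first stage unnecessary. In place of the second, we bound the expectation of a maximum directly by induction, so that nothing has to be counted. The outcome is the following inequality, which needs neither transitivity nor bounded degrees.

\begin{theorem}\label{thm:general}
For all $0<q<p\le1$ there are $\beta>0$ and $y\in(0,1)$ such that, on every infinite, connected, locally finite rooted graph,
\[
\EE_p\Bigl[\,\sup_{S\in\cS}\ y^{|\partial_pS|}\,\PP_q(S\nleftrightarrow\infty)^{-\beta}\Bigr]\le1.
\]
\end{theorem}

Section~\ref{s:outline} states the one external result that we use and explains the idea of the argument. Both theorems are proved in Section~\ref{s:proof}.

\section{Proof outline}\label{s:outline}

Transitivity and the assumption $p>p_c$ enter only through the following form of supercritical sharpness, which concerns a single deterministic set.

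\begin{proposition}[{\cite[Theorem~2]{DERST26}}]\label{prop:sharp}
Let $G$ be as in Theorem~\ref{thm:main} and let $q>p_c(G)$. There is $c_0>0$ such that every finite nonempty $S\subseteq V$ satisfies
\[
\PP_q(S\nleftrightarrow\infty)\le\exp\bigl(-c_0\Phi_G(|S|)\bigr).
\]
\end{proposition}

To be exact, the cited theorem bounds by $\exp(-c_0m)$, for every $m\ge1$, the probability that the union of the clusters meeting $S$ is finite and that each of its finite supersets has at least $m$ boundary edges in $G$. For $m=\Phi_G(|S|)$ the second condition is automatic. Given this proposition, Theorem~\ref{thm:main} follows from Theorem~\ref{thm:general} by Markov's inequality.

To prove Theorem~\ref{thm:general}, we place an obstacle $K\subseteq V$ in the graph. A set $S$ has weight zero if it meets $K$, and otherwise it gains a factor $\rho$ for each \emph{touch}, that is, each edge of $G$ between $S$ and $K$. Since $q<p$, we can arrange that
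\[
\rho(1-p)<1<\rho(1-q).
\]
The right-hand inequality makes the average weight of a fixed set $S$ large when $K$ is the union of the infinite clusters of $G_q$: a touch must be $q$-closed, but its reward exceeds this cost (Lemma~\ref{l:set}). The left-hand inequality says that in $G_p$ the cost exceeds the reward. We use it to show that, for any fixed $K$, the largest weight in $\cS$ has mean at most $1$, provided that each $p$-open boundary edge is penalised by a small factor $y$ (Lemma~\ref{l:obstacle}). Fubini's theorem combines the two statements.

The second statement is proved by deleting or contracting an open edge $e$ at the root, while keeping track of the minimum cut between the root and the obstacle. If some minimum cut avoids $e$, submodularity lets us contract $e$ at no loss. Otherwise both options must be considered, but then contraction increases the minimum cut and deletion earns a factor $y$.

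These steps have close precedents. Touches were brought to the problem by Pete~\cite{Pete08}. Estimating them in two orders at two parameters is the idea behind Hutchcroft's sprinkled cluster repulsion~\cite[Section~2]{H23}, and it reappears in~\cite[Section~2]{DERST26} and~\cite{DLRSV26}, each time with coupled configurations. From~\cite{DLRSV26} we also take the idea of freezing the configuration off the obstacle and then branching along minimum cuts. Our induction is a probabilistic variant of the proof by Lokshtanov and Marx~\cite[Section~3.1]{LM13} that $\sum_F4^{-|F|}\le1$, the sum being over important separators; that proof in turn draws on~\cite{CLL09}.

\section{Anchored isoperimetry via an independent obstacle}\label{s:proof}

Let $G$ be any infinite, connected, locally finite graph with root $o$, and let $0<q<p\le1$. Choose $\beta>0$ so small that
\[
\rho\coloneqq(1-q)^{-1-\beta}
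\]
satisfies $\rho(1-p)<1$. Then pick $s$ with $\rho(1-p)<s<1$, and finally $y\in(0,1)$ so small that
\begin{equation}\label{eq:constants}
\rho(1-p+py)\le s\qquad\text{and}\qquad s+y/s\le1.
\end{equation}
These constants depend only on $p$ and $q$. For $S,K\subseteq V$ with $S$ finite, let $E_G(S,K)$ be the set of edges of $G$ between $S$ and $K$, and put
\[
w(S,K)\coloneqq\mathbf 1_{\{S\cap K=\varnothing\}}\,\rho^{|E_G(S,K)|}.
\]
Let $K_q$ be the set of vertices in infinite clusters of $G_q$. We begin with a fixed set and a random obstacle.

\begin{lemma}\label{l:set}
For every finite $S\subseteq V$,
\[
\EE_q\bigl[w(S,K_q)\bigr]\ge\PP_q(S\nleftrightarrow\infty)^{-\beta}.
\]
\end{lemma}

\begin{proof}
Let $T$ be the set of edges of $\partial_GS$ whose outer endpoint lies in an infinite component of $G_q[V\setminus S]$. An infinite self-avoiding open path starting in $S$ leaves $S$ for the last time along an edge of $T$. Hence $S\cap K_q=\varnothing$ if and only if all edges of $T$ are closed. As $T$ is determined by the edges with no endpoint in $S$, this event has conditional probability $Y\coloneqq(1-q)^{|T|}$ given $T$. Using $T\subseteq E_G(S,K_q)$ and then Jensen's inequality, we get
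\[
\EE_q\bigl[w(S,K_q)\bigr]\ge\EE_q\bigl[Y\rho^{|T|}\bigr]=\EE_q\bigl[Y^{-\beta}\bigr]\ge\EE_q[Y]^{-\beta}=\PP_q(S\nleftrightarrow\infty)^{-\beta}.\qedhere
\]
\end{proof}

Next we fix the obstacle and let the set range over the random family $\cS$.

\begin{lemma}\label{l:obstacle}
For every deterministic $K\subseteq V$,
\[
\EE_p\Bigl[\,\sup_{S\in\cS}\ y^{|\partial_pS|}\,w(S,K)\Bigr]\le1.
\]
\end{lemma}

This reduces to a statement about a finite multigraph $H$ with two distinct vertices $o$ and $z$. Let each edge at $z$ be open independently with probability $p$, and declare all other edges open. Call $S\subseteq V(H)\setminus\{z\}$ \emph{admissible} if $o\in S$ and $H[S]$ is connected. Write $a(S)$ for the number of open edges in $\partial_HS$, and $t(S)$ for the number of edges, open or closed, between $S$ and $z$. Set
\[
Z(H)\coloneqq\max_{S\text{ admissible}}y^{a(S)}\rho^{t(S)},
\qquad
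\lambda(H)\coloneqq\min\bigl\{|\partial_HX|\colon o\in X\subseteq V(H)\setminus\{z\}\bigr\}.
\]
Note that $\lambda(H)$ counts open and closed edges alike, so it is not random. The next bound is proved in Subsection~\ref{ss:induction}.

\begin{proposition}\label{prop:finite}
Every such multigraph satisfies $\EE Z(H)\le s^{\lambda(H)}$. In particular, $\EE Z(H)\le1$.
\end{proposition}

\begin{proof}[Proof of Lemma~\ref{l:obstacle}]
We may assume that $o\notin K$, as otherwise all the weights vanish. By monotone convergence, it is enough to treat the supremum over sets contained in a fixed ball $B$ around $o$. Among these, only subsets of $\Lambda\coloneqq B\setminus K$ have nonzero weight.

Condition on the states of the edges with both endpoints in $\Lambda$, and delete those that are closed. Then identify all of $V\setminus\Lambda$ into one vertex $z$, discarding loops and keeping parallel edges. This gives a finite multigraph $H$. Its edges at $z$ are the edges of $\partial_G\Lambda$, which are still open independently with probability $p$, and its other edges are open. Every $S\in\cS$ with $S\subseteq\Lambda$ is admissible in $H$, with $a(S)=|\partial_pS|$ and $t(S)\ge|E_G(S,K)|$. The supremum is therefore at most $Z(H)$, whose conditional expectation is at most $1$ by Proposition~\ref{prop:finite}.
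\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Sample $G_q$ independently of $G_p$. By Lemma~\ref{l:set}, for every realisation of $G_p$,
\[
\sup_{S\in\cS}\ y^{|\partial_pS|}\,\PP_q(S\nleftrightarrow\infty)^{-\beta}
\le\EE_q\Bigl[\,\sup_{S\in\cS}\ y^{|\partial_pS|}\,w(S,K_q)\Bigr].
\]
Apply $\EE_p$ to both sides, exchange the two expectations on the right, and use Lemma~\ref{l:obstacle} with $K=K_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $q\in(p_c(G),p)$, take $c_0$ from Proposition~\ref{prop:sharp}, and set
\[
c\coloneqq\frac{\beta c_0}{1+\log(1/y)}.
\]
On the event in the theorem, some $S\in\cS$ has $|S|\ge n$ and $|\partial_pS|<c\,\Phi_G(n)$. The supremum in Theorem~\ref{thm:general} is then at least
\[
y^{c\,\Phi_G(n)}\exp\bigl(\beta c_0\Phi_G(n)\bigr)=\exp\bigl(c\,\Phi_G(n)\bigr).
\]
By Markov's inequality, this has probability at most $\exp(-c\,\Phi_G(n))$.
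\end{proof}

\subsection{Deletion--contraction and proof of Proposition~\ref{prop:finite}}\label{ss:induction}

We use the submodularity of the edge boundary,
\[
|\partial_H(S\cup X)|+|\partial_H(S\cap X)|\le|\partial_HS|+|\partial_HX|,
\]
which holds because each edge contributes at least as much to the right side as to the left. Loops affect neither $Z$ nor $\lambda$, and we discard them whenever they appear.

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
We argue by induction on the number of edges, writing $\lambda=\lambda(H)$. Suppose first that $o$ has no neighbour other than $z$, which includes the case without edges. Then $\{o\}$ is the only admissible set. Since $\deg(o)\ge\lambda$, the first inequality in~\eqref{eq:constants} gives
\[
\EE Z(H)=\bigl(\rho(1-p+py)\bigr)^{\deg(o)}\le s^\lambda.
\]

Otherwise, fix an edge $e=ov$ with $v\ne z$; it is open. Let $H-e$ be obtained by deleting $e$, and $H/e$ by merging $v$ into $o$. Both have fewer edges than $H$, and they inherit its edges at $z$ together with their states. An admissible set containing $v$ becomes an admissible set of $H/e$ with the same values of $a$ and $t$. An admissible set avoiding $v$ remains admissible in $H-e$, where $t$ is unchanged and $a$ drops by one. Thus
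\begin{equation}\label{eq:dc}
Z(H)\le Z(H/e)+y\,Z(H-e).
\end{equation}
Moreover, $\lambda(H-e)\ge\lambda-1$. Also $\lambda(H/e)\ge\lambda$, because $\lambda(H/e)$ is the minimum defining $\lambda$ restricted to sets containing $v$.

\smallskip
\noindent\emph{Case 1: $\lambda(H/e)\ge\lambda+1$.} By~\eqref{eq:dc}, the induction hypothesis and the second inequality in~\eqref{eq:constants},
\[
\EE Z(H)\le s^{\lambda+1}+ys^{\lambda-1}\le s^\lambda.
\]

\noindent\emph{Case 2: $\lambda(H/e)=\lambda$.} Some set $X\subseteq V(H)\setminus\{z\}$ containing $o$ and $v$ has $|\partial_HX|=\lambda$. Passing to the component of $o$ in $H[X]$ keeps $v$ and creates no new boundary edge, so we may take $X$ to be admissible. If $S$ is admissible, then so is $S\cup X$, and submodularity together with $|\partial_H(S\cap X)|\ge\lambda$ yields
\[
|\partial_H(S\cup X)|\le|\partial_HS|.
\]
Every edge from $S$ to $z$ also joins $S\cup X$ to $z$. Hence $t(S\cup X)\ge t(S)$, and every closed edge of $\partial_HS$ lies in $\partial_H(S\cup X)$. Subtracting the closed edges from the two sides of the last display gives $a(S\cup X)\le a(S)$. As $y<1<\rho$, the maximum defining $Z(H)$ is always attained by a set containing $X$, and so containing $v$. Therefore $Z(H)\le Z(H/e)$, and the induction hypothesis gives $\EE Z(H)\le s^\lambda$.
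\end{proof}

\begin{remark}
The argument needs no more from~\cite{DERST26} than the original proof does. The input used in~\cite{DLRSV26} is~\cite[Proposition~2.1]{DERST26}. In the notation of Lemma~\ref{l:set}, it says that for transitive $G$, $q\in(p_c,1)$ and $\varepsilon\in(0,1)$, there is $c_1>0$ such that $\PP_q(|T|\ge m)\ge(1-\varepsilon)^m$ for all finite $S$ and all integers $1\le m\le c_1\Phi_G(|S|)$. Taking $1-\varepsilon=(1-q)^{\beta/2}$ and using this in place of Jensen's inequality, we obtain
\[
\EE_q\bigl[w(S,K_q)\bigr]\ge(1-q)^{-\beta m/2}.
\]
With $m=\lfloor c_1\Phi_G(n)\rfloor$, Theorem~\ref{thm:main} follows as above whenever $m\ge1$. When $m=0$ and $c\le c_1$, the event in the theorem is empty, since $\Phi_{C_o,o}(n)\ge1$ if $C_o$ is infinite.
\end{remark}

\end{document}
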